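# Finitely generated controllers and primitive modules for nilpotent groups of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tushev proved that a faithful prime ideal in the group algebra of an abelian group of finite rank with Chernikov torsion subgroup, over a finitely generated field of characteristic zero, has a finitely generated controller. We extend this theorem to one-sided ideals over nilpotent groups of every class. We also prove that such a nilpotent group is finitely generated modulo its centre if it has a faithful primitive simple module over any field of characteristic zero. Finally, we settle three questions of Tushev on induction from primitive modules.

## 1. Introduction

Modules are right modules, $k$ is a field of characteristic $p\ge0$, and "f.g." means finitely generated.

A subgroup $H\le G$ *controls* a right ideal $I$ of $kG$ if $I=(I\cap kH)kG$. Equivalently, $xkG$ is induced from $xkH$, where $x=1+I$. The *controller* of $I$ is the intersection of the controlling subgroups. A module is *primitive* if it is not induced from a proper subgroup, and *faithful* if the group acts faithfully.

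We consider groups satisfying the following hypothesis.

> **(H)** $G$ is nilpotent of finite torsion-free rank, its torsion subgroup is Chernikov, and, if $p>0$, it has no infinite $p$-section.

### Previous results

**Theorem 0.** *Let $k$ be a f.g. field and $G$ an abelian group satisfying* (H). *Every prime ideal $P$ of $kG$ with $G\cap(1+P)=1$ is controlled by a f.g. subgroup.*

For minimax groups this is due to Segal [10]. In characteristic zero it is the main theorem of [13] (Theorem 3.1). The form above is [15, Theorem 3.2.1].

For nonabelian nilpotent groups, the best results I know are the following, all due to Tushev.

* A minimax nilpotent group of **class 2** with a faithful primitive simple module over a **f.g.** field of characteristic zero is f.g. [12].
* Over a **f.g. field of characteristic zero**, every simple module of a f.g. nilpotent group is induced from a primitive module [14]. Questions 1 and 2 of [14] ask whether this holds over every field, and for minimax nilpotent groups.
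* For a torsion-free minimax group of **class 2** satisfying (H), every faithful simple module over a f.g. field is induced from a primitive module on which the subgroup acts through a f.g. quotient [15]. Question 1.1 of [15] asks whether this holds in every class.
* In arbitrary class, control by a f.g. subgroup is known under a torsion-freeness assumption over a normal subgroup with polycyclic quotient [16, Proposition 2.1].

### New results

A nonzero module is *compressible* if it embeds in each of its nonzero submodules. Simple modules are compressible. We say that $G$ acts *freely* on $M$ if no $g\ne1$ fixes a nonzero vector.

For abelian $G$, the module $kG/I$ is compressible with free action exactly when $I$ is prime and $G\cap(1+I)=1$. Thus Theorem 0 is the abelian case of part (2) below.

**Theorem A.** *Let $k$ be a f.g. field and let $G$ satisfy* (H).

1. *Every nonzero $kG$-module on which $G$ acts freely contains a nonzero element whose annihilator is controlled by a f.g. subgroup.*
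2. *Let $I$ be a right ideal such that $kG/I$ is compressible and $G$ acts freely on it. Then $I$ is controlled by a f.g. subgroup. In particular, $I$ and its controller are f.g.*

**Theorem B.** *Let $k$ be any field and let $G$ satisfy* (H). *If there is a faithful primitive simple $kG$-module, then $G/Z(G)$ is f.g. If moreover $k$ is f.g., then $G$ is f.g.*

This removes the class 2 and minimax hypotheses from [12]. The first conclusion also removes the hypothesis on the field. An embedding $\mathbb Q\to\mathbb C^*$ shows that the second conclusion needs such a hypothesis.

**Theorem C.** *Over any field, every simple module of a f.g. nilpotent group is induced from a primitive module.*

**Theorem D.** *For each prime $\ell$ there are a group $G\le \mathrm{UT}_6(\mathbb Z[1/\ell])$ and a faithful simple $\mathbb QG$-module that is induced neither from a primitive module nor from a module on which the subgroup acts through a f.g. quotient.*

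Theorem C answers Question 1 of [14] affirmatively. Theorem D answers Question 2 of [14] and Question 1.1 of [15] negatively. It also shows that "freely" cannot be weakened to "faithfully" in Theorem A.

**Method.** A Newton polytope argument bounds the torsion characters that preserve a module (§3). This yields submodules whose endomorphism rings are stable under restriction, and a Clifford theory for their commensurability classes (§4). The stabiliser of such a class is then controlled by the multiplicative group of a f.g. field (§5). Theorem 0 is used as an input, for abelian subgroups, only in §6.

## 2. Preliminaries

Write $X{\uparrow}K=X\otimes_{kB}kK$ for a $kB$-module $X$ and $B\le K$. A $kB$-submodule $U$ of a $kK$-module *induces to $K$* if $U{\uparrow}K\to UkK$ is bijective. This property is transitive and passes to submodules of $U$.

Two modules are *similar* if they have isomorphic nonzero submodules. This is an equivalence relation on uniform modules. A nonzero submodule of a direct sum is similar to one of the summands.

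A subgroup is *open* if its index is finite and prime to $p$. When $p=0$, all positive integers count as prime to $p$. We use standard facts on nilpotent groups [6], in particular the following.

* The isolator $\operatorname{is}(B)=\{g:g^n\in B\text{ for some }n\ge1\}$ is a subgroup. This remains true if $n$ is required to be prime to $p$. We call $B$ *isolated* if $\operatorname{is}(B)=B$, and *dense* if $\operatorname{is}(B)$ is the whole group.
* Let $K$ be f.g. nilpotent. Every subgroup has finite index in its isolator, and every subgroup of infinite index lies in the kernel of an epimorphism $K\to\mathbb Z$.
* For such $K$, if $B'$ has finite index in $B\le K$, then $K'\cap B\le B'$ for some normal subgroup $K'$ of finite index. If $B'$ is open in $B$, then $K'$ can be taken open.
* The group ring of such a $K$ over a right Noetherian ring is right Noetherian.

**Lemma 2.1.** *Let $B$ be isolated in a f.g. nilpotent group $K$, and let $X$ be a $kB$-module. Every nonzero submodule $W$ of $X{\uparrow}K$ contains a copy of $X'{\uparrow}K$ for some $0\ne X'\le X$.*

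*Proof.* There is a subnormal series from $B$ to $K$ with infinite cyclic factors, so we may assume $K=B\rtimes\langle t\rangle$. Choose $r$ minimal with $W_0=W\cap(X\oplus\dots\oplus Xt^r)\ne0$. The projection $W_0\to X$ is injective. Comparing lowest terms shows that $\sum W_0t^i$ is direct. ∎

Following Brookes and Groves [2], call a $kK$-module *impervious* if it has no nonzero submodule induced from a subgroup of infinite index. A module induced from such a subgroup is also induced from the kernel of an epimorphism $K\to\mathbb Z$. Lemma 2.1 and Mackey's formula therefore give:

* **(I1)** No nonzero submodule of a module induced from a subgroup of infinite index is impervious.
* **(I2)** Submodules, direct sums and essential extensions of impervious modules are impervious. A module that is impervious over a subgroup of finite index is impervious.
* **(I3)** A module that is uniform over every open subgroup is impervious.

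We use Krull dimension as in [8, Chapter 6] and quotient categories as in [11]. The next lemma is standard Clifford theory.

**Lemma 2.2.** *Let $N\trianglelefteq H$, and let $M\ne0$ be a $kH$-module on which $kN$ acts through a right Noetherian ring. Choose a f.g. Krull-critical $kN$-submodule $V$ of least possible Krull dimension $\beta$. Let $M_1$ be the sum of all such submodules similar to $V$, and put $H_1=\{h:Vh\text{ is similar to }V\}$. Then the $kH_1$-module $M_1$ induces to $H$.*

*Proof.* Let $\mathcal Q$ be the quotient of the module category by the modules that are locally of Krull dimension $<\beta$. In $\mathcal Q$, the translates $M_1h$, for $h\in H_1\backslash H$, are isotypic semisimple objects of distinct types, so they are independent. No nonzero submodule of $M$ vanishes in $\mathcal Q$. Hence they are independent in $M$. ∎

In this situation $D=\operatorname{End}_{\mathcal Q}(V)$ is a division ring. It is the endomorphism ring of the localisation $\hat V$, which is an essential extension of $V$. Put
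$$R=\bigoplus_{hN\in H_1/N}\operatorname{Hom}_{\mathcal Q}(V,V\otimes h),\qquad L=\operatorname{Hom}_{\mathcal Q}(V,M_1).\tag{1}$$
Then $R$ is a crossed product $D*(H_1/N)$ and $L$ is an $R$-module: an element $u$ of degree $h$ sends $l$ to the composite of $u$ with $v\otimes h\mapsto l(v)h$.

The $D$-subspaces of $L$ correspond to the subobjects of $M_1$ in $\mathcal Q$, compatibly with independence and with translation by $H_1$. Tensoring $M_1$ with a character $\chi$ of $H_1/N$ multiplies the action in degree $h$ by $\chi(h)$.

The next lemma adapts an argument of Resco, Small and Wadsworth [9]. Semisimple rings are understood to be Artinian.

**Lemma 2.3.** *Let $N$ be f.g. nilpotent, let $\Omega$ be a $kN$-module with a f.g. essential submodule $V$, and let $\Lambda$ be a semisimple $k$-subalgebra of $\operatorname{End}_{kN}(\Omega)$. Every ascending chain $(\Lambda_i)$ of semisimple $k$-subalgebras of $\Lambda$ stabilises.*

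*Proof.* The kernels of $\Lambda\otimes_kV\to\Lambda\otimes_{\Lambda_i}\Omega$ form an ascending chain in a Noetherian $\Lambda^{\rm op}[N]$-module. Suppose they are constant from $i$ onwards, and let $\lambda\in\Lambda_j$ with $j\ge i$.

For $v$ in the essential submodule $V\cap\lambda^{-1}V$, we have $\lambda\otimes v=1\otimes\lambda v$ in $\Lambda\otimes_{\Lambda_i}\Omega$. Applying a right $\Lambda_i$-linear retraction $\pi:\Lambda\to\Lambda_i$ gives $\pi(\lambda)v=\lambda v$. The kernel of any element of $\Lambda$ is a direct summand of $\Omega$. Hence $\lambda=\pi(\lambda)\in\Lambda_i$. ∎

## 3. Newton polytopes and Theorem C

Let $R=D*A=\bigoplus_{a\in A}D\bar a$, where $D$ is a division ring, $k\subseteq D$ is central in $R$, and $A$ is f.g. free abelian. For $C\le A$, put $R_C=D*C$ and let $D_C$ be its division ring of fractions. The set $R_C\setminus0$ is an Ore set in $R$. A character $\chi:A\to k^*$ defines the automorphism $\bar a\mapsto\chi(a)\bar a$ of $R$, and hence a twist $L^\chi$ of each module $L$.

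The invariant in the following proof combines ideas from the coefficient modules of Brookes and Groves (see [2]) and the polytope homomorphism on Dieudonné determinants (see [3]).

**Lemma 3.1.** *Let $L$ be a uniform Noetherian $R$-module and $\psi:A\to\mathbb Z$ an epimorphism. Suppose that $L$ has no nonzero submodule induced from $R_{\ker\psi}$. Then there are $s\in A$ with $\psi(s)\ne0$ and an integer $e\ge1$ with the following properties.*

*(a) If $L$ is simple and induced from $R_{A'}$, where $|A:A'|<\infty$, then $s^e\in A'$.*

*(b) Suppose that each matrix ring $M_r(D)$ has the ascending chain condition on semisimple $k$-subalgebras. Let $X$ be a group of characters of finite order such that $L^\chi$ is similar to $L$ for all $\chi\in X$. Then $\{\chi(s):\chi\in X\}$ is finite.*

*Proof.* We may replace $L$ by any nonzero submodule.

*Step 1: reduction to a finite-dimensional module.* Start with $C=1$ and run through a basis of $\ker\psi$. At a basis element $a$, adjoin $a$ to $C$ if $L$ is torsion-free over $R_{C\langle a\rangle}$. Otherwise replace $L$ by its torsion submodule over that ring. At the end, $L$ embeds in $Y=L\otimes_{R_C}D_C$, and $\ker\psi$ acts on $Y$ locally finite-dimensionally over $D_C$.

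Choose $t\in A$ with $\psi(t)=1$, and write $t$ also for $\bar t$. Let $Y_0$ be a simple $D_C*(\ker\psi/C)$-submodule of $Y$. The sum $\sum Y_0t^i$ is not direct, since otherwise $Y_0\cap L$ would generate an induced submodule. By simplicity of its terms, $\sum_{i\ge0}Y_0t^i$ is finite-dimensional. So $L$ has nonzero torsion over $R_{A_1}$, where $A_1=C\times\langle t\rangle$.

Replacing $L$ again, we may assume that $Y$ is finite-dimensional over $D_C$ and simple over $D_C*(A/C)$. In case (b), it follows that $Y^\chi\cong Y$ for all $\chi\in X$.

The skew Laurent ring $P=D_C*\langle t\rangle$ is a principal ideal domain. So $Y$ has a $P$-composition series with factors $P/g_iP$. Clearing denominators, we take $0\ne g_i\in R_{A_1}$.

*Step 2: an invariant.* The function $\psi$ is not constant on the support of $g_1$. So it is not constant on some edge of the convex hull of that support. Let $s\in A_1$ be a primitive vector along this edge. Choose a homomorphism $w:A_1\to\mathbb R$ with kernel $\langle s\rangle$ whose minimum on the convex hull is attained exactly on the edge. A generic point of the normal cone will do.

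Let $\mathcal O=R_{\langle s\rangle}$, again a principal ideal domain. Let $\mathcal Z$ be the free abelian group on the $A_1$-conjugacy classes of simple $\mathcal O$-modules. Dimension over $D$ defines $\deg:\mathcal Z\to\mathbb Z$.

For $0\ne g\in R_{A_1}$, write the sum of its terms of least $w$-value as $g_0\bar a$ with $g_0\in\mathcal O$. Let $\operatorname{div}g\in\mathcal Z$ be the sum of the composition factors of $\mathcal O/g_0\mathcal O$. Initial forms multiply, so $\operatorname{div}$ extends to a homomorphism $D_{A_1}^*\to\mathcal Z$. It vanishes on $t$. It also vanishes on $D_C^*$, because $w$ is injective on $C$.

For a $P$-module that is finite-dimensional over $D_C$, let $\mathsf a$ be the matrix of $t$ in some basis. Define the divisor of the module to be $\operatorname{div}\operatorname{Det}(tI-\mathsf a)$, using the Dieudonné determinant over $D_{A_1}$. A change of basis multiplies $tI-\mathsf a$ on both sides by invertible matrices over $D_C$, so this is an isomorphism invariant. Block triangular matrices show that it is additive in exact sequences. A companion matrix shows that its value on $P/gP$ is $\operatorname{div}g$.

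Thus $\operatorname{div}Y=\sum\operatorname{div}g_i$ is effective, and it is nonzero by the choice of $w$. Put $e=\deg\operatorname{div}Y$.

*Step 3: proof of (a).* Put $A_1'=A_1\cap A'$ and $C'=C\cap A'$. Let $P'$ be the localisation of $R_{A_1'}$ at $R_{C'}\setminus0$, a skew Laurent ring over $D_{C'}$. Inverting the same set in $R_{A_1}$ gives $P$, since $|C:C'|<\infty$.

As an $R_{A_1}$-module, $L$ is induced from $R_{A_1'}$. Hence $Y\cong Y'\otimes_{P'}P$ for a $P'$-module $Y'$ that is finite-dimensional over $D_{C'}$. Since $P$ is free over $P'$, the module $Y$ has a finite filtration with factors $P/gP$, where $g\in R_{A_1'}$.

The two extreme exponents in the initial form of such a $g$ lie in $A'$ and differ by $s^{\deg\operatorname{div}g}$. Multiplying over the factors gives $s^e\in A'$.

*Step 4: proof of (b).* The group $X$ acts on the simple $\mathcal O$-modules, commutes with conjugation by $A_1$, and fixes $\operatorname{div}Y$. Choose a simple module $Q$ whose class occurs in $\operatorname{div}Y$. A subgroup of finite index in $X$ preserves the $A_1$-orbit of $Q$. It acts on this orbit by translations, so through a torsion subgroup of a quotient of $A_1$, which is finite. Hence $X_1=\{\chi\in X:Q^\chi\cong Q\}$ has finite index in $X$.

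Let $\Lambda=\operatorname{End}_D(Q)\cong M_r(D)$, and put
$$\Lambda_\zeta=\{\phi\in\Lambda:\phi(q\bar s)=\zeta\phi(q)\bar s\text{ for all }q\in Q\}.$$
These eigenspaces are independent, and $\Lambda_1$ is a division ring. For $\zeta\in\mu=\{\chi(s):\chi\in X_1\}$, the space $\Lambda_\zeta$ contains a unit.

For each finite subgroup $\mu'\le\mu$, the algebra $\bigoplus_{\zeta\in\mu'}\Lambda_\zeta$ is a crossed product $\Lambda_1*\mu'$. It is semisimple by Maschke's theorem, since $\mu'\le k^*$. The chain condition forces $\mu$ to be finite. ∎

**Proposition 3.2.** *Let $H$ be f.g. nilpotent, and let $W$ be a f.g. uniform impervious $kH$-module.*

*(a) Only finitely many characters $\chi:H\to k^*$ of finite order have $W\otimes\chi$ similar to $W$.*

*(b) If $W$ is simple, it is not induced from every term of an infinite chain $K_1>K_2>\cdots$ of subgroups.*

*Proof.* Apply Lemma 2.2 to $W$, with $N=\operatorname{is}_H([H,H])$. Since $W$ is impervious, $|H:H_1|<\infty$. Put $A=H_1/N$, and form $R$ and $L$ as in (1).

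As $M_1{\uparrow}H\le W$, the module $L$ is uniform and Noetherian, and it has no nonzero submodule induced from a subgroup of infinite index. Lemma 2.3, applied to $\hat V^r$, gives the chain condition for $M_r(D)$. So Lemma 3.1 applies for every $\psi$.

(a) The characters in question form a group. Suppose it is infinite. Those trivial on $N$ form a subgroup of finite index, and they restrict to an infinite group $X$ of characters of $A$.

Let $\chi$ be one of them, and let $W'\ne0$ be a submodule of $W$ that embeds in $W\otimes\chi$. It meets $M_1{\uparrow}H$, so it contains a Krull-critical $kN$-submodule similar to a conjugate of $V$. After translation, it contains one similar to $V$. The sum of all these is a nonzero $kH_1$-submodule of $M_1$, and it is mapped into $M_1\otimes\chi$. Hence $L^\chi$ is similar to $L$.

The common kernel of $X$ has infinite index in $A$, so we can choose $\psi$ vanishing on it. Lemma 3.1(b) puts a positive power of $s$ in that kernel. This contradicts $\psi(s)\ne0$.

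(b) Suppose there is such a chain. Each $K_i$ has finite index. If $|H:K_iN|$ were bounded, then $K_i[H,H]$ would contain $H^m$ for a fixed $m$. Taking commutators, $K_i\gamma_{j+1}(H)$ would contain $\gamma_j(H)^{m^j}$, and $|H:K_i|$ would be bounded. So the subgroups $A_i=(H_1\cap K_iN)/N$ have unbounded index in $A$.

The module $W$ is a direct sum of $kN$-submodules indexed by $H/K_iN$ and permuted accordingly. Each projection is zero or injective on a Krull-critical submodule of least dimension, so it preserves $M_1$. Thus $M_1$ and $L$ inherit the grading. Both are simple, so $L$ is induced from $R_{A_i}$ for every $i$. Choosing $\psi$ to vanish on $\bigcap A_i$ contradicts Lemma 3.1(a). ∎

**Proof of Theorem C.** Write the given module as induced from a $kH$-module $W$, with $H$ of least Hirsch length. Then $W$ is simple and impervious. If $W$ were not induced from a primitive module, repeated imprimitivity would give a chain forbidden by Proposition 3.2(b). ∎

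## 4. Stable modules

In §§4–6, $G$ satisfies (H). Call a f.g. subgroup $B$ *good* if every element of $\operatorname{is}_G(B)$ has a power in $B$ with exponent prime to $p$. When $p=0$, all f.g. subgroups are good.

In general, each f.g. subgroup $B$ has finite index in a good one. Indeed, $\operatorname{is}_G(B)$ has a finite central series whose factors are Chernikov or torsion-free of rank one. By (H), each factor has a f.g. subgroup with torsion $p'$-quotient. Adjoin lifts of their generators to $B$.

Conjugates and open subgroups of good subgroups are good. The intersection of two commensurable good subgroups is open in both.

### A dimension invariant under induction

For a f.g. subgroup $B$ and a f.g. $kB$-module $V$, put
$$d(V)=\operatorname{Kdim}_{kK}(V{\uparrow}K),$$
where $K\ge B$ is a f.g. dense subgroup of $G$.

Krull dimension is unchanged by restriction to a normal subgroup of finite index [8, §10.1]. By Mackey's formula, it is then unchanged by any restriction or induction of finite index. So $d$ is independent of $K$. It has the following properties.

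* We have $d(V)=\max\{d(V'),d(V/V')\}$ for $V'\le V$. A descending chain in $V\ne0$ has only finitely many factors of dimension $d(V)$.
* It is unchanged by conjugation and by induction to a f.g. overgroup.
* It is unchanged by restriction to a subgroup $B'$ of finite index. To see this, choose $K'\trianglelefteq K$ of finite index with $K'\cap B\le B'$. Over $K'$, both induced modules are finite sums of conjugates of $(V|_{K'\cap B}){\uparrow}K'$.

Fix $\alpha\ge0$. Call a $kB$-module *negligible* if its f.g. submodules all have $d<\alpha$, and *pure* if it has no nonzero negligible submodule. Let $\mathcal Q(B)$ be the quotient of the module category by the negligible modules. A f.g. module with $d=\alpha$ has finite length in $\mathcal Q(B)$.

Call a f.g. module *critical* if it is pure, has $d=\alpha$, and is simple in $\mathcal Q(B)$. Every pure f.g. module with $d=\alpha$ has a critical submodule. A homomorphism from a critical module to a pure module is zero or injective.

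For pure $X$, let $\hat X$ be its localisation. It is characterised as the pure extension with $\hat X/X$ negligible and $\operatorname{Ext}^1(X',\hat X)=0$ for all negligible $X'$. Morphisms in $\mathcal Q(B)$ are the homomorphisms between localisations.

**Lemma 4.1.** *Let $B\le K$ be f.g. subgroups of $G$.*

*(a) Restriction from $K$ to $B$ and induction from $B$ to $K$ preserve purity.*

*(b) If $B$ is isolated in $K$ and $X$ is a critical $kB$-module, then $X{\uparrow}K$ is critical.*

*(c) If $|K:B|<\infty$, the localisations of a pure $kK$-module over $K$ and over $B$ agree, and a critical $kK$-module is semisimple of finite length in $\mathcal Q(B)$.*

*(d) A critical $kB$-module $V$ and any nonzero submodule $V'$ have the same kernel in $B$.*

*Proof.* (a) A negligible $kB$-submodule generates a negligible $kK$-submodule. This handles restriction. For induction, choose $K'\trianglelefteq K$ of finite index with $K'\cap\operatorname{is}_K(B)\le B$. Over $K'$, the induced module is a sum of modules induced from pure modules over isolated subgroups. Apply Lemma 2.1.

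(b) A nonzero submodule contains a copy of $X'{\uparrow}K$ with $0\ne X'\le X$. This copy has the same finite length in $\mathcal Q(K)$ as $X{\uparrow}K$, because $(X/X'){\uparrow}K$ is negligible. So the quotient by the submodule is negligible.

(c) The first assertion follows from Shapiro's lemma. For the second, subnormality reduces us to $B\trianglelefteq K$. The finitely many translates of a critical $kB$-submodule then span a $kK$-submodule with negligible quotient.

(d) Otherwise, by nilpotency, some $z\in C_B(V')\setminus C_B(V)$ is central modulo $C_B(V)$. Then $z-1$ is a nonzero, noninjective endomorphism of $V$, which is impossible. ∎

Call a critical $kB$-module $V$ *stable* if
$$\operatorname{End}_{kB'}(\hat V)=\operatorname{End}_{kB}(\hat V)\quad\text{for every open }B'\le B.$$
By Lemma 4.1(c), a stable module is critical and stable over each open subgroup. By (I3), it is impervious. The next result is a virtual converse.

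**Proposition 4.2.** *Let $H\le G$ be f.g. Every impervious critical $kH$-module $U$ contains a stable $kK$-submodule for some open $K\le H$.*

*Proof.* Put $\mathcal D=\bigcup_K\operatorname{End}_{kK}(\hat U)$, where $K$ runs over the open subgroups. The group $H$ acts on $\mathcal D$ by conjugation. It suffices to show that some open $K$ acts trivially. Indeed, for a critical $kK$-submodule $V$ of $U$, the localisation $\hat V$ is a $kK$-direct summand of $\hat U$, so $V$ is then stable.

Let $k_s$ be a separable closure of $k$. The algebra $\Lambda=\mathcal D\otimes_kk_s$ acts faithfully on $\Omega=\hat U\otimes_kk_s$. For open $K$, the fixed ring $\Lambda^K=\operatorname{End}_{kK}(\hat U)\otimes_kk_s$ is von Neumann regular by Lemma 4.1(c). It has no infinite family of nonzero orthogonal idempotents, because $U\otimes k_s$ is a Noetherian essential $k_sK$-submodule of $\Omega$. So $\Lambda^K$ is semisimple.

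Regularity and averaging over finite $p'$-groups give the following.

> $(*)$ If $a\in\Lambda$ is an eigenvector for a subgroup of $H$, with character $\omega$, then $aba=a$ for some eigenvector $b$ with character $\omega^{-1}$.

*Step 1: only finitely many characters of $H$ occur in $\Lambda$.* Suppose $a\neq0$ has character $\chi$, and choose $b$ by $(*)$. The image of $ba$ is a nonzero submodule of $\Omega$, and $a$ embeds it in $\Omega\otimes\chi^{\pm1}$.

Choose an essential submodule $W_1\oplus\dots\oplus W_m$ of $\Omega$ with each $W_i$ f.g. and uniform. Then some $W_i$ is similar to some $W_j\otimes\chi^{\pm1}$. The $W_j$ are impervious, since $\Omega$ is a direct sum of copies of $\hat U$ over $kH$. Proposition 3.2(a) leaves finitely many $\chi$ for each pair $(i,j)$.

*Step 2: descent along the lower central series.* Put $\gamma_i=\gamma_i(H)$. We show that an open subgroup acts trivially on $\Lambda^{\gamma_i}$ for each $i\ge2$. Step 1 gives this for $i=2$.

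Suppose the open subgroup $K$ acts trivially on $\Lambda^{\gamma_i}$. Then $\Lambda^{\gamma_i}=\Lambda^{K\gamma_i}$ is semisimple. Decompose $\Lambda^{\gamma_{i+1}}=\bigoplus_\theta\Lambda_\theta$ according to the characters of $\gamma_i/\gamma_{i+1}$.

Suppose $\Lambda_\theta\ne0$, and take $x\in\gamma_{i-1}\cap K$ and $y\in K$. Choose an $x$-eigenvector $0\ne a\in\Lambda_\theta$, and apply $(*)$ to $\langle x\rangle\gamma_i$. Since $ab\in\Lambda^{\gamma_i}$ is fixed by $y$, we have
$$a^y=(ab)^ya^y=a(ba^y).$$
So $ba^y$ is a nonzero element of $\Lambda^{\gamma_i}$. It is therefore fixed by $x$. On the other hand, its $x$-eigenvalue is $\theta([y,x])$. Hence $\theta([y,x])=1$.

These commutators generate a subgroup of finite index in $\gamma_i/\gamma_{i+1}$. So only finitely many $\theta$ occur.

The ideal $\Lambda_\theta\Lambda_{\theta^{-1}}$ of $\Lambda^{\gamma_i}$ has an identity element $\sum a_jb_j$, with $a_j\in\Lambda_\theta$ and $b_j\in\Lambda_{\theta^{-1}}$. By $(*)$, each $a\in\Lambda_\theta$ equals $\sum a_j(b_ja)$. Thus $\Lambda^{\gamma_{i+1}}$ is f.g. over $\Lambda^{\gamma_i}$, and an open subgroup acts trivially on it. Taking $\gamma_i=1$ finishes the proof. ∎

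### Types

Consider pairs $(B,V)$ with $B$ good and $V$ a stable $kB$-module. Two pairs have the same *type* if their subgroups are commensurable and their modules are similar over a common open subgroup. This is an equivalence relation, and $G$ acts on types by conjugation.

Let $M$ be a $kG$-module that is pure over every f.g. subgroup. Write $M_\tau$ for the sum of all $V\subseteq M$ with $(B,V)$ of type $\tau$ for some $B$. Then $M_\tau g=M_{\tau^g}$. The next result is in the spirit of the vertex and source theory for polycyclic groups (compare [1]).

**Proposition 4.3.** *If $S$ is the stabiliser of $\tau$ in $G$, then the $kS$-module $M_\tau$ induces to $G$.*

*Proof.* Form $\tilde M=M_\tau{\uparrow}G=\bigoplus_{\sigma\in\tau^G}M_\sigma$, with its natural map $\pi:\tilde M\to M$. By Mackey's formula and Lemma 4.1(a), $\tilde M$ is pure over every f.g. subgroup.

Any element of $\tilde M$ lies in a finite sum $\sum V_j$, where $(B_j,V_j)$ has type $\sigma_j$ and $V_j$ lies in the summand $M_{\sigma_j}$. Choose an open subgroup $K$ of the group generated by the $B_j$ such that each $K\cap B_j$ is isolated in $K$. Replace $B_j$ by $K\cap B_j$. By Lemma 4.1(b), the module $U_j=V_jkK\le\tilde M$ is critical and isomorphic to $V_j{\uparrow}K$, and $\pi$ is injective on it.

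Choose a maximal set $I$ of indices for which $\sum_{i\in I}\pi(U_i)$ is direct, and put $P=\bigoplus_{i\in I}U_i$. Then $\pi$ is injective on $P$.

For $j\notin I$ we have $\pi(U_j)\cap\pi(P)\ne0$. By Lemma 2.1, there are $0\ne V'\le V_j$ and $kB_j$-embeddings
$$\iota:V'\to U_j,\qquad\kappa:V'\to P,\qquad\text{with }\pi\iota=\pi\kappa.$$

We claim that both images lie in $M_{\sigma_j}$. The module $P$ is the direct sum of the subspaces $V_ig$, for $i\in I$ and $g\in B_i\backslash K$, and $B_j$ permutes them. The component of $\kappa$ on each $B_j$-orbit is zero or injective. Since $V'$ is impervious, (I1) shows that it is zero on every infinite orbit.

If $V_ig$ has a finite orbit, then $B_i^g$ and $B_j$ are commensurable, as their Hirsch lengths agree. The module $V'$ is critical over their intersection. So a nonzero projection $V'\to V_ig$ is injective, and it forces $\sigma_i^g=\sigma_j$. This proves the claim for $\kappa$. The proof for $\iota$ is the same.

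Since $\pi$ is injective on $M_{\sigma_j}$, we get $\iota=\kappa$. Thus $U_j\cap P\ne0$ for all $j$, so $(\sum U_j)/P$ is negligible. The pure module $\ker\pi\cap\sum U_j$ embeds in this quotient, so it is zero. ∎

**Lemma 4.4.** *For every $kG$-module $M\ne0$ there are $\alpha$ and a type $\tau$ such that $M$ is pure over every f.g. subgroup and $M_\tau\ne0$.*

*Proof.* Let $\alpha$ be the least value of $d(V)$, over all f.g. subgroups $B$ and all nonzero f.g. $kB$-submodules $V\le M$. Choose a pair attaining it, with $B$ of least Hirsch length. Enlarging $B$ by finite index, and then taking a submodule of the module generated by $V$, we may assume that $B$ is good and $V$ is critical. By minimality and the invariance of $d$ under induction, $V$ is impervious. Apply Proposition 4.2. ∎

## 5. The stabiliser of a type

Let $T$ be the torsion subgroup of $G$, and $T^0$ the divisible part of $T$. In this section, assume that $T$ has no element of order $p$. Let $(B,V)$ have type $\tau$, with $B$ torsion-free and faithful on $V$. Put
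$$S=\operatorname{Stab}_G(\tau),\qquad N=\operatorname{is}_G(B).$$
Then $S$ normalises $N$. Also $T\le S$, since each element of $T$ centralises an open subgroup of $B$.

**Proposition 5.1.** *There is a normal subgroup $Y$ of $S$ that contains an open subgroup of $B$ and satisfies $T\le Y\le N$, with $Y/T$ f.g.*

*Proof.* *Step 1: reduction to a f.g. field.* As $V$ is finitely presented, $V=V_1\otimes_{k_1}k$ for some f.g. subfield $k_1$. The module $V_1$ is uniform over all open subgroups, so it is impervious.

Work over $k_1$, taking for $\alpha$ the least value of $d$ on the nonzero submodules of $V_1$. Proposition 4.2 gives a stable pair $(B_2,V_2)$ with $V_2\le V_1$ and $B_2$ open in $B$. The module $V_2$ is faithful, by Lemma 4.1(d) applied to $V_2\otimes k\le V$.

Over $k_1B$, the module $V$ is a direct sum of copies of $V_1$. So a similarity between $V$ and a conjugate of $V$ gives one between $V_2$ and its conjugate. Thus $S$ fixes the type of $V_2$, and we may assume that $k$ is f.g.

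*Step 2: lifting $S$.* Let $D=\operatorname{End}_{kB}(\hat V)$, with centre $F$. By Lemma 2.3, $F$ is a f.g. field. Its multiplicative group is therefore the product of a finite group and a free abelian group (see [7]).

Write operators on the right. Let $\tilde S$ be the group of pairs $(s,u)\in S\times\mathrm{GL}_k(\hat V)$ such that $u^{-1}bu=b^s$ on $\hat V$ for all $b$ in some open subgroup of $B$. By the definition of $S$, the projection $\tilde S\to S$ is onto. By stability, its kernel is $D^*$.

The subgroup $\tilde B=\{(b,b):b\in B\}$ centralises the normal subgroup $D^*$. Hence so does the normal closure $E$ of $\tilde B$ in $\tilde S$. So $E$ is a central extension of $\langle B^S\rangle$, and it is nilpotent.

Each conjugate of $\tilde B$ meets $\tilde B$ in an open subgroup of both. Therefore every element of $E$ has a power in $\tilde B$ with exponent prime to $p$.

*Step 3: finite generation.* Let $\bar E\ge B$ be the image of $E$ in $\mathrm{GL}_k(\hat V)$, with upper central series $(Z_i)$. It has no element of order $p$.

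An element of $\bar E$ that centralises an open subgroup of $B$ lies in $D$. It also centralises $D$, so it lies in $F^*$ and is central in $\bar E$. Thus
$$C_{\bar E}(B)=Z_1=\bar E\cap F^*.$$
This subgroup of $F^*$ has finite torsion-free rank, so it is f.g.

Suppose $x^n\in Z_1$ for some $n\ge1$. Then $x$ is central in $\langle x,B\rangle$ modulo the torsion subgroup, which is a finite $p'$-group. So $x$ centralises an open subgroup of $B$, and $x\in Z_1$. Hence $\bar E/Z_1$ is torsion-free, and so are the factors $Z_i/Z_{i-1}$ for $i\ge2$.

Since $B$ is dense in $\bar E$, commutation embeds $Z_{i+1}/Z_i$ in $\operatorname{Hom}(B,Z_i/Z_{i-1})$ for $i\ge2$. It also does so for $i=1$, because $C_{\bar E}(B)=Z_1$. By induction, $\bar E$ is f.g.

The kernel of $E\to\bar E$ meets $\tilde B$ trivially, so it is torsion. Thus $\langle B^S\rangle$ is f.g. modulo torsion. Take $Y=\langle B^S\rangle T$. ∎

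For the rest of this section, let $M$ be pure over every f.g. subgroup, with $M_\tau\ne0$. Assume that $T^0$ is central in $G$, and that $kT^0$ acts on $M$ through a field $k'$ in which $T^0$ embeds.

**Lemma 5.2.** *Let $J\le S$ be good and commensurable with $B$. Then $M_\tau$ is impervious over $kJ$, and its f.g. uniform $kJ$-submodules are critical.*

*Proof.* A f.g. $kJ$-submodule $W\ne0$ lies in a finite sum of stable $kJ_0$-modules, for some open normal subgroup $J_0$ of $J$. That sum is an essential extension of the direct sum of some of its terms. So $W$ is impervious by (I2), has $d(W)=\alpha$, and is semisimple in $\mathcal Q(J_0)$.

Let $W'\le W$ be a critical $kJ$-submodule. Then $\hat W'$ is a $kJ_0$-direct summand of $\hat W$. Averaging a projection makes it a $kJ$-direct summand. If $W$ is uniform, it follows that $\hat W'=\hat W$. ∎

**Proposition 5.3.** *There are a subgroup $S_1$ with $Y\le S_1\le S$ and a nonzero $kS_1$-submodule $M_1\le M_\tau$ that induces to $G$, such that $\Gamma=S_1\cap N$ is f.g. modulo its centre.*

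*Proof.* Write $Y=JT^0$ with $J$ good and commensurable with $B$. Then $kY$ acts on $M_\tau$ through a quotient of the Noetherian ring $k'J$. Apply Lemma 2.2 to $Y\trianglelefteq S$. We obtain a f.g. uniform $k'J$-module $X\le M_\tau$, the stabiliser $S_1$ of its similarity class, and a submodule $M_1$ that induces to $S$. By Proposition 4.3, $M_1$ induces to $G$.

It remains to study $\Gamma$. The torsion-free group $\Gamma/T$ has the f.g. dense normal subgroup $Y/T$, whose centraliser is $Z(\Gamma/T)$. A soluble group of automorphisms of a polycyclic group is polycyclic [6]. So $\Gamma/T$ is f.g. modulo its centre.

The group $\Gamma/T^0$ has finite rank and finite torsion subgroup, so it has a torsion-free normal subgroup of finite index. It follows that $\Gamma/C$ is f.g., where
$$C=\{z\in\Gamma:[\Gamma,z]\le T^0\}.$$

For $z\in C$, the map $\chi_z=[\,\cdot\,,z^{-1}]$ is a homomorphism $\Gamma\to T^0\le k'^*$. The map $z\mapsto\chi_z$ is a homomorphism with kernel $Z(\Gamma)$.

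As a $k'J$-module, $Xz\cong X\otimes\chi_z$, and this is similar to $X$ because $z\in S_1$. By Lemma 5.2 and Proposition 3.2(a), there are only finitely many restrictions $\chi_z|_J$. Hence $C_1=C_C(Y)$ has finite index in $C$.

The nilpotent group $\Gamma/C_1Y$ is f.g. and torsion, so it has finite order $m$. Given $z\in C_1$, choose $n\ge1$ with $z^n\in Y$. Then $z^n$ centralises $C_1Y$, so $\chi_z^{nm}=1$. Thus $C_1/Z(\Gamma)$ embeds in the torsion subgroup of $\operatorname{Hom}(\Gamma/Y,T^0)$.

Now $\Gamma/Y$ is torsion of finite rank, and $T^0$ is a finite product of quasicyclic groups. So this Hom-group is a finite product of f.g. modules over rings of $q$-adic integers, and its torsion subgroup is finite. Therefore $\Gamma/Z(\Gamma)$ is f.g. ∎

The central localisation in the next proof is of the kind used in [16, Proposition 2.1].

**Proposition 5.4.** *Put $Z=Z(\Gamma)$. Suppose that a nonzero $kΓ$-submodule $M_2\le M_1$ is annihilated by a prime $P$ of $kZ$ and is torsion-free over $kZ/P$. Then $xk\Gamma$ induces to $G$ for some $0\ne x\in M_2$. If $P$ is controlled by a f.g. subgroup, then $xkJ$ induces to $G$ for some f.g. $J\le\Gamma$.*

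*Proof.* Let $F$ be the fraction field of $kZ/P$. The ring $\Lambda=F\otimes_{kZ}k\Gamma$ is Noetherian and acts on $M_2\otimes_{kZ}F\supseteq M_2$. Choose $x\in M_2$ with $x\Lambda$ uniform. Its annihilator in $\Lambda$ is generated by finitely many elements of $k\Gamma$. Choose a f.g. subgroup $J\le\Gamma$ that contains their supports and an open subgroup of $B$, and satisfies $JZ=\Gamma$.

Let $J'$ be f.g. with $J\le J'\le\Gamma$. Let $F'\subseteq F$ be the field generated by $k$ and the image of $Z\cap J'$, and put $\Lambda'=F'\otimes_{k[Z\cap J']}kJ'$. Then $\Lambda=F\otimes_{F'}\Lambda'$. The relations of $x$ are defined over $\Lambda'$, so
$$x\Lambda=F\otimes_{F'}x\Lambda'.\tag{2}$$
Hence $x\Lambda'$ is uniform, and so is $xkJ'$. By Lemma 5.2, $xkJ'$ is critical.

Now let $K$ be f.g. with $J\le K\le S_1$, and take $J'=K\cap N$. This subgroup is isolated in $K$. By Lemma 4.1(b), $(xkJ'){\uparrow}K$ is critical, so its map to the pure module $M$ is injective. Taking the union over $K$ shows that $xk\Gamma$ induces to $S_1$, and hence to $G$.

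If $P$ is controlled by a f.g. subgroup, include that subgroup in $J$, and take $J'=J$ in (2). A transversal of $Z\cap J$ in $Z$ is then linearly independent over $F'$. It is also a transversal of $J$ in $\Gamma$. So $xkJ$ induces to $\Gamma$, and hence to $G$. ∎

## 6. Proofs of Theorems A and B

In both proofs we use that $T^0$ is central if it is locally cyclic. Indeed, $G$ acts on each quasicyclic component by $q$-adic units $u$, and nilpotency gives $(u-1)^c=0$ for some $c$.

**Lemma 6.1.** *Let $k$ be f.g., and let an abelian group $Z$ satisfying* (H) *act freely on a $kZ$-module $W\ne0$. Then some nonzero element of $W$ has prime annihilator. Every such annihilator is controlled by a f.g. subgroup.*

*Proof.* Let $P$ be a minimal prime over the annihilator of some $x\ne0$. Each element of $P$ is a zero divisor on $xkZ$, so freeness gives $Z\cap(1+P)=1$. By Theorem 0, $P$ is controlled by a f.g. subgroup, and hence is a f.g. ideal. A f.g. minimal prime over $\operatorname{ann}(x)$ is the annihilator of an element of $xkZ$. This proves both assertions. ∎

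**Proof of Theorem A.** (1) Let $G$ act freely on $M\ne0$. Then $T$ has no element of order $p$, and its finite abelian subgroups are cyclic. So $T^0$ is central. By Lemma 6.1, after passing to a submodule, $kT^0$ acts through a domain algebraic over $k$, that is, through a field.

Choose a type $\tau$ by Lemma 4.4, and a pair $(B,V)$ of that type in $M$. Passing to an open subgroup, take $B$ torsion-free. It acts faithfully on $V$, so §5 applies. Take $M_1$, $\Gamma$ and $Z$ from there.

The ring $kZ$ is integral over a Laurent polynomial ring in finitely many variables, so its chains of primes have bounded length. Choose $P=\operatorname{ann}_{kZ}(y)$ maximal among the prime annihilators of nonzero elements of $M_1$. By maximality and Lemma 6.1, $yk\Gamma$ is torsion-free over $kZ/P$, and $P$ is controlled by a f.g. subgroup. Proposition 5.4 gives $x\ne0$ and a f.g. subgroup $J$ such that $xkJ$ induces to $G$.

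(2) By compressibility, $kG/I$ embeds in the module $xkG$ given by (1). The image $y$ of $1+I$ lies in $xkJ'$ for some f.g. $J'\ge J$. Since $xkJ'$ induces to $G$, so does $ykJ'$. Thus $J'$ controls $\operatorname{ann}(y)=I$. Finally, subgroups of $J'$ and right ideals of $kJ'$ are f.g. ∎

**Proof of Theorem B.** Let $M$ be faithful, primitive and simple. If a nonzero submodule over a subgroup $H$ induces to $G$, then $H=G$ and the submodule is $M$. In particular, if $M$ is semisimple over a normal subgroup, it is homogeneous over that subgroup.

*The torsion subgroup.* A central element of order $p$ would act trivially, so $T$ has no element of order $p$. By homogeneity, finite abelian normal subgroups are cyclic. Hence $T^0$ is locally cyclic and central. By simplicity, $kT^0$ acts through a domain algebraic over $k$, so through a field.

*A faithful stable module.* Choose $\tau$ by Lemma 4.4, and a pair $(B,V)$ of that type with $B$ torsion-free. Proposition 4.3 gives $S=G$ and $M=M_\tau$. By Lemma 4.1(d), the subgroup $C_0=\operatorname{is}_G(C_B(V))$ depends only on $\tau$. So it is normal in $G$.

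Suppose $C_B(V)\ne1$. Then $C_0/T^0$ meets a torsion-free normal subgroup of finite index in $G/T^0$ nontrivially. So it contains a central element of $G/T^0$ of infinite order. Taking a power, we find $z\in C_B(V)$ of infinite order with $\langle z\rangle T^0$ abelian and normal in $G$.

By Lemma 4.1(d), every vector of $M_\tau$ is fixed by a power of $z$ with exponent prime to $p$. So $M$ is semisimple, and hence homogeneous, over $\langle z\rangle T^0$. Then a single positive power of $z$ acts trivially on $M$, a contradiction. Thus $V$ is faithful and §5 applies.

*The centre.* Proposition 5.3 gives $S_1=G$, $M_1=M$ and $\Gamma=N$. The subgroups $Y$, $N$ and $Z=Z(N)$ are normal in $G$. The group $Z$ is the directed union of the normal subgroups $Z_{(n)}=\{z\in Z:z^n\in Y\}$, and each $Z_{(n)}/T^0$ is f.g. So $kZ_{(n)}$ acts through a commutative Noetherian ring.

Apply Lemma 2.2 to $Z_{(n)}$. By primitivity, $M$ is a sum of similar Krull-critical modules of least Krull dimension. These have a common prime annihilator $P_n$, and minimality of the dimension makes $M$ torsion-free over $kZ_{(n)}/P_n$. Hence $P=\operatorname{ann}_{kZ}(M)$ is prime and $M$ is torsion-free over $kZ/P$.

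By Proposition 5.4, $M$ is induced from $N$. So $N=G$, and $G/Z(G)$ is f.g. If $k$ is f.g., Theorem 0 applies to $P$. Then Proposition 5.4 shows that $M$ is induced from a f.g. subgroup, which must be $G$. ∎

## 7. Proof of Theorem D

We start from the generic representation of the four-dimensional filiform group over $\mathbb Q_\ell$. The choice is suggested by the orbit method [5], since its coadjoint orbit is not flat. The proof is a direct count. Say that a module has *f.g. image* if the group acts on it through a f.g. quotient.

Let $R=\mathbb Z[1/\ell]$. Let $A$ be the additive group of polynomials of degree at most 2 over $R$, and let $G_0=A\rtimes R$, with $R$ acting by translation. Fix a character $\epsilon:\mathbb Q_\ell\to\mathbb C^*$ with kernel $\mathbb Z_\ell$. Let $F\subset\mathbb C$ be the algebraic extension of $\mathbb Q$ generated by the values of $\epsilon$ and the numbers $2^r$, for $r\in R$.

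Let $M_0$ be the space of locally constant, compactly supported functions $\mathbb Q_\ell\to F$. It is a $\mathbb Q[G_0\times R]$-module, with the following actions:

* $f\in A$ acts by multiplication by $\epsilon(f(x))$;
* the subgroup $R$ of $G_0$ acts by translation;
* $r$ in the direct factor $R$ acts by the scalar $2^r$.

A nonzero submodule is an $F$-subspace. Linear combinations of the multipliers $\epsilon(bx)$ cut a nonzero function down to indicator functions of arbitrarily small balls. The translates of these span $M_0$. So $M_0$ is simple.

**Claim.** *$M_0$ is not induced from a module with f.g. image.*

Suppose it is induced from such a $\mathbb QH$-submodule $U$. Then $U$ is simple. Every f.g. subgroup acts locally finite-dimensionally on $M_0$, so $\dim_{\mathbb Q}U<\infty$.

Choose $m\ge0$ and a number field $F_0$ such that all functions in $U$ are supported in $\ell^{-m}\mathbb Z_\ell$, invariant under $\ell^m\mathbb Z_\ell$, and $F_0$-valued. Let $A_n\le A$ consist of the polynomials with coefficients in $\ell^{-n}\mathbb Z$.

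Fix $x_0$ in the support of a nonzero element of $U$. For $f\in H\cap A$, the values of $\epsilon\circ f$ on $x_0+\ell^m\mathbb Z_\ell$ are roots of unity in $F_0$, and there are finitely many of these. Interpolation at three points bounds the coefficients of $f$ in $\mathbb Q_\ell$. So $H\cap A\le A_{n_0}$ for some $n_0$. Since $U$ induces,
$$\dim_{\mathbb Q}U\mathbb QA_n\ge|A_n:A_{n_0}|=\ell^{3(n-n_0)}\qquad(n\ge n_0).$$

On the other hand, the functions in $U\mathbb QA_n$ are supported in $\ell^{-m}\mathbb Z_\ell$ and invariant under $\ell^{n+m}\mathbb Z_\ell$. Their values lie in the field generated over $F_0$ by the $\ell^{n+2m}$-th roots of unity. Hence
$$\dim_{\mathbb Q}U\mathbb QA_n\le[F_0:\mathbb Q]\,\ell^{2(n+2m)}.$$
For large $n$ these bounds conflict. This proves the claim.

**Making the module faithful.** The affine action of $G_0$ on $A$ embeds $G_0$ in $\mathrm{UT}_4(R)$. Let $G$ be the group of matrices
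$$\begin{pmatrix}1&v&c\\0&g&w\\0&0&1\end{pmatrix},\qquad g\in G_0,\quad v,w\in R^4,\quad c\in R.$$
It is torsion-free, minimax and nilpotent. Its centre $Z$ is the $c$-coordinate subgroup. Let $W$ be the $w$-coordinate subgroup, and let $L$ be the subgroup defined by $v=0$. Then $W\times Z$ is abelian and normal, $L=N_G(W)$, and $L/W\cong G_0\times R$.

Regard $M_0$ as a $\mathbb QL$-module, and put $M=M_0{\uparrow}G$. The summands $M_0g$ are homogeneous $\mathbb Q[W\times Z]$-modules with distinct kernels $W^g$. So $M$ is simple, and its space of $W$-fixed vectors is $M_0$. It is faithful because $Z$ acts faithfully.

Suppose $M=\bigoplus_{\omega\in H\backslash G}U_\omega$ is induced from a $\mathbb QH$-module with f.g. image. Taking $W$-fixed vectors gives
$$M_0=\bigoplus_{O}\Big(\bigoplus_{\omega\in O}U_\omega\Big)^{W},$$
where $O$ runs over the $W$-orbits in $H\backslash G$. Since $M_0$ is simple, $L$ permutes the nonzero summands transitively.

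The summand whose orbit contains $\omega=Hg$ has stabiliser $(L\cap H^g)W$. It projects injectively and $(L\cap H^g)$-equivariantly into $U_\omega$. So it has f.g. image, which contradicts the claim.

Finally, every section of $G$ satisfies (H) over $\mathbb Q$. By Theorem B, every primitive simple $\mathbb QH$-module, for $H\le G$, has f.g. image. Hence $M$ is not induced from a primitive module either. ∎

**Remark.** The primitive modules in Theorems B and C need not be finite-dimensional. Harper [4] constructed infinite-dimensional ones for f.g. nilpotent groups.

## References

1. C. J. B. Brookes, *Modules over polycyclic groups*, Proc. London Math. Soc. (3) 57 (1988), 88–108.
2. C. J. B. Brookes and J. R. J. Groves, *Representations of the quantum torus and applications to finitely presented groups*, arXiv:0711.2466.
3. S. Friedl and S. Tillmann, *Two-generator one-relator groups and marked polytopes*, Ann. Inst. Fourier 70 (2020).
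4. D. L. Harper, *Primitive irreducible representations of nilpotent groups*, Math. Proc. Cambridge Philos. Soc. 82 (1977).
5. A. A. Kirillov, *Unitary representations of nilpotent Lie groups*, Russian Math. Surveys 17 (1962).
6. J. C. Lennox and D. J. S. Robinson, *The Theory of Infinite Soluble Groups*, Clarendon Press, 2004.
7. W. May, *Multiplicative groups of fields*, Proc. London Math. Soc. (3) 24 (1972).
8. J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, revised edition, Amer. Math. Soc., 2001.
9. R. Resco, L. W. Small and A. R. Wadsworth, *Tensor products of division rings and finite generation of subfields*, Proc. Amer. Math. Soc. 77 (1979), 7–10.
10. D. Segal, *On the group rings of abelian minimax groups*, J. Algebra 237 (2001), 64–94.
11. B. Stenström, *Rings of Quotients*, Springer, 1975.
12. A. V. Tushev, *On primitive representations of minimax nilpotent groups*, Math. Notes 72 (2002), 117–128.
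13. A. V. Tushev, *On controllers of prime ideals in group algebras of torsion-free abelian groups of finite rank*, arXiv:math/0310125.
14. A. V. Tushev, *Primitive irreducible representations of finitely generated nilpotent groups*, arXiv:2207.02471.
15. A. V. Tushev, *Irreducible representations of certain nilpotent groups of finite rank*, arXiv:2412.00398.
16. A. V. Tushev, *On commutative invariants for modules over crossed products of minimax nilpotent linear groups*, arXiv:2508.12517.
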